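\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\stname}{}
\newtheorem*{stinner}{\stname}
\newenvironment{st}[1]{\renewcommand{\stname}{#1}\begin{stinner}}{\end{stinner}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{examples}{Examples}

\begin{document}

\title[Optimal summability of the trace formula]{Optimal Summability of the
Trace Formula\\ for Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34A55, 34L40; Secondary 40G05, 42A20}

\begin{abstract}
We show that the trace formula of Gesztesy, Holden, Simon, and Zhao holds for
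every locally integrable potential, bounded below or not, with Ces\`aro means
of order one in place of Abel means, and that no lower order suffices. For each
lower order, down to ordinary convergence, we obtain sharp growth conditions, a
zero--one law, and a necessary and sufficient condition at the critical growth.
\end{abstract}

\maketitle

This paper concerns the recovery of the potential of
\[
H=-\frac{d^2}{dx^2}+V(x)\quad\text{on }L^2(\R)\tag{1}
\]
from spectral data. The only standing assumption is that $V$ is real and
locally integrable. At an end where the limit circle case occurs, an arbitrary
selfadjoint boundary condition is imposed. If $G$ is the integral kernel of
$(H-z)^{-1}$, then
\[
\xi(x,\lambda)=\frac1\pi\arg G(x,x;\lambda+i0)\in[0,1]\tag{2}
\]
is the Krein spectral shift produced by a Dirichlet condition at $x$. Gesztesy,
Holden, Simon, and Zhao \cite{GHSZ,GS,GHSZ2} found that when $V$ is continuous
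and bounded below and $E_0\le\inf\spec(H)$,
\[
V(x)=E_0+\lim_{\alpha\downarrow0}\int_{E_0}^\infty
e^{-\alpha\lambda}(1-2\xi(x,\lambda))\,d\lambda.\tag{3}
\]
Their example of the harmonic oscillator shows that the factor
$e^{-\alpha\lambda}$ cannot simply be dropped.

Our purpose is to remove the hypotheses on $V$ and to determine how much
regularization the integral needs.

Put $\eta(x,\lambda)=\chi_{(0,\infty)}(\lambda)-2\xi(x,\lambda)$. For
$0\le\delta\le1$ the Riesz means of the trace formula are
\[
T_\delta(x,K)=\int_{-\infty}^{K^2}\Bigl(1-\frac{\lambda}{K^2}\Bigr)^\delta
\eta(x,\lambda)\,d\lambda.\tag{4}
\]
This integral always converges absolutely (Lemma 1b). If $H\ge E_0$, it differs
from $E_0+\int_{E_0}^{K^2}(1-\lambda/K^2)^\delta(1-2\xi)\,d\lambda$ by $o(1)$
as $K\to\infty$. Thus $\delta=1$ is Ces\`aro summation, and $\delta=0$ is no
regularization at all. We compare (4) with the Riesz means of the Fourier
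integral of the part of $V$ near $x$,
\[
S_\delta(x,K)=\frac2\pi\int_0^K\Bigl(1-\frac{k^2}{K^2}\Bigr)^\delta
\int_{-1}^1V(x+t)\cos(2kt)\,dt\,dk.\tag{5}
\]
Call $H$ \emph{$\delta$-regular} if $T_\delta(x,K)-S_\delta(x,K)\to0$ as
$K\to\infty$ for every $x\in\R$.

The behavior of $S_\delta$ is classical \cite{SW,Z}. If $\delta>0$, then
$S_\delta\to V(x)$ at every Lebesgue point of $V$. The Dirichlet integral $S_0$
tends to $V$ locally in measure, and at every point where $V$ satisfies a
H\"older condition. It does so a.e.\ if $V\in L^p_\loc$ for some $p>1$, by the
Carleson--Hunt theorem \cite{C,Hu,Gr}. It diverges a.e.\ for Kolmogorov's
periodic function in $L^1_\loc$. (To diverge will mean to have no finite
limit.) The general trace formula is

\begin{st}{Theorem 1}
Every $H$ is $1$-regular. In particular, at every Lebesgue point of $V$,
\[
V(x)=\lim_{\Lambda\to\infty}\int_{-\infty}^{\Lambda}
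\Bigl(1-\frac\lambda\Lambda\Bigr)
\bigl(\chi_{(0,\infty)}(\lambda)-2\xi(x,\lambda)\bigr)\,d\lambda.\tag{6}
\]
The order $1$ is optimal: if $V(x)=\cosh x$, then $T_\delta(x,K)$ diverges for
every $x$ and every $\delta<1$.
\end{st}

The first assertion is the endpoint of a result for all orders. Throughout, set
\[
\beta=\frac{1-\delta}{1+\delta},\qquad\text{and}\quad
\gamma=\frac1\beta\quad\text{if }\delta<1.
\]

\begin{st}{Theorem 2}
Let $0\le\delta\le1$. Suppose that for every $M>0$,
\[
\lim_{t\downarrow0}\ t^\delta\int_{|y|\le Mt^{-\beta}}
\frac{|V(y+t)-V(y)|}{(1+|y|)^{1+\delta}}\,dy=0.\tag{7}
\]
Then $H$ is $\delta$-regular.
\end{st}

\begin{remarks}
1. For $\delta=1$ we have $\beta=0$, and (7) holds for all $V\in L^1_\loc$. For
each $\delta<1$, it is not enough that the quantity in (7) stay bounded; see
Example 2 after Theorem 3.

2. If $H$ is bounded below, (6) implies (3). Indeed,
$I(u)=\int_{-\infty}^u(u-\lambda)\eta\,d\lambda$ satisfies $I(u)/u\to V(x)$,
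and $\int e^{-\alpha\lambda}\eta\,d\lambda=\alpha^2\int e^{-\alpha u}I(u)\,du$.

3. Formula (3) was announced in \cite{GHSZ} and proved in \cite{GS} under a
growth restriction. The version in \cite{GHSZ2} has no such restriction and
covers Lebesgue points of locally integrable potentials, with $H$ still bounded
below. These proofs use the heat semigroup; an abstract approach is in
\cite{GM}, and \cite{G,S} are surveys. Formulae without regularization are
known for special classes: sufficiently smooth periodic potentials (see
\cite{S} for the history), certain reflectionless ones (Craig \cite{Cr}), and
short-range, steplike, and impurity potentials (Gesztesy, Holden, and Simon
\cite{GHS}). Rybkin \cite{R1,R2} studied the scattering case further and gave
criteria for absolute convergence. We claim no novelty for integrable $V$.

4. Equiconvergence with the Fourier integral is classical for eigenfunction
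expansions, through the work of Levitan and Marchenko (see \cite{LS}). That
theory concerns $\im G$, whereas (4) involves $\im\log G$. The use of the
Riccati equation and Weyl discs below follows Atkinson \cite{A}. Estimating a
spectral integral on a contour that approaches the real axis is an idea of
Pleijel \cite{P}.
\end{remarks}

The proofs need some notation. For $z$ in the upper half-plane $\C_+$ write
$z=k^2$ with $0<\arg k<\pi/2$, and put
\[
K=|k|,\qquad\kappa=\im k,\qquad L=K^\beta,\qquad s=\kappa L.
\]
Note that $L^{1+\delta}=K^{1-\delta}$. Let $\Sigma$ be the sector
$0<\arg k\le\pi/4$, which corresponds to $\re z\ge0$. Unless otherwise stated,
limits are taken as $K\to\infty$.

Let $\psi_\pm$ be the Weyl solutions at $\pm\infty$. The functions
$m_\pm(y)=\pm\psi_\pm'(y)/\psi_\pm(y)$ have positive imaginary part, and
$G(x,x;z)=-(m_+(x)+m_-(x))^{-1}$. Define
\[
r_\pm(y)=\frac{ik-m_\pm(y)}{ik+m_\pm(y)},\qquad
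F(x,z)=\log\bigl(-2ik\,G(x,x;z)\bigr),
\]
with the principal logarithm. Then
\[
e^{F}=\frac{(1+r_+(x))(1+r_-(x))}{1-r_+(x)r_-(x)}.\tag{8}
\]
So where $|r_\pm|\le\frac12$, $F$ is a Lipschitz function of $(r_+,r_-)$ and
equals $r_++r_-+O(|r_+|^2+|r_-|^2)$. Since $\im F$ is bounded and has boundary
values $-\pi\eta/2$,
\[
F'(z)=-\frac12\int_\R\frac{\eta(x,\lambda)\,d\lambda}{(\lambda-z)^2},
\qquad |F'(z)|\le\frac{\pi}{\im z}.\tag{9}
\]
Let $\Gamma_K$ be the arc $|z|=K^2$, $0<\arg z\le\pi/2$, oriented
counterclockwise and parametrized by $\kappa$ or by $s$. On it
$\im z\ge K\kappa$, $|dz|\le3K\,d\kappa$, and $|1-z/K^2|=2\kappa/K$. By (9),
the values of $F$ at two points of $\Gamma_K$ satisfy
\[
|F(s)-F(s')|\le 3\pi\,|\log(s/s')|.\tag{10}
\]

The Riccati equation $m_+'=V-z-m_+^2$ becomes
\[
r_+'=-2ikr_+-\frac{V}{2ik}(1+r_+)^2,\tag{11}
\]
or, in integrated form,
\[
e^{2iky_0}r_+(y_0)=e^{2iky_1}r_+(y_1)
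+\frac1{2ik}\int_{y_0}^{y_1}e^{2iky}V(y)(1+r_+(y))^2\,dy.\tag{12}
\]
Statements about $r_-$ follow from those about $r_+$ by reflection. Because
$|ik+m_\pm|\ge\re k$, there is a bound that does not depend on $V$:
\[
|1+r_\pm(y)|=\frac{2K}{|ik+m_\pm(y)|}\le3\qquad(k\in\Sigma).\tag{13}
\]

In the next two lemmas we take $x=0$; other points are reached by translation.
A superscript $\circ$ refers to the potential $V\chi_{[-1,1]}$. Put
\[
D=F-F^\circ,\qquad
\Phi=\frac1{2ik}\int_{-1}^1e^{2ik|y|}V(y)\,dy,\qquad
J_0(\kappa)=\int_{-1}^1e^{-\kappa|y|}|V(y)|\,dy.
\]
For a function $f$ on $\Gamma_K$ let
\[
\begin{gathered}
A[f]=\frac2\pi\im\int_{\Gamma_K}\Bigl(1-\frac z{K^2}\Bigr)^\delta f\,dz,\\
\|f\|=K^{1-\delta}\int_0^{K/\sqrt2}\kappa^\delta|f|\,d\kappa
=\int_0^{KL/\sqrt2}s^\delta|f|\,ds.
\end{gathered}\tag{14}
\]
Then $|A[f]|\le4\|f\|$.

\begin{st}{Lemma 1a}
For large $K$ and all $\arg k\in(0,\pi/2)$,
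\[
|r^\circ_\pm(0)|\le C/K,\qquad |F^\circ-\Phi|\le CK^{-2}J_0(\kappa).\tag{15}
\]
Let $N=e^{-2\kappa}\max(|r_+(1)|,|r_-(-1)|)$. For large $K$ and $k\in\Sigma$,
\[
|D|\le CN\quad\text{whenever}\quad N\le\tfrac18.\tag{16}
\]
\end{st}

\begin{proof}
We have $r_+^\circ(1)=0$. As long as $|r_+^\circ|\le1$ on $[y,1]$, (12) gives
\[
|r_+^\circ(y)|\le\frac2K\int_y^1e^{-2\kappa(t-y)}|V(t)|\,dt.
\]
For large $K$ the right side is less than $1$, so by continuity the bound holds
on all of $[0,1]$. Inserting it in (12) yields
\[
\Bigl|r_+^\circ(0)-\frac1{2ik}\int_0^1e^{2iky}V\,dy\Bigr|
\le\frac3{K^2}\iint_{0<y<t<1}e^{-2\kappa t}|V(y)V(t)|\,dy\,dt
\le\frac{CJ_0}{K^2}.
\]
Also $|r^\circ_\pm(0)|^2\le CJ_0/K^2$, so (15) follows from (8).

On $[0,1]$ the difference $d=r_+-r_+^\circ$ solves
$d'=-[2ik+V(2+r_++r_+^\circ)/(2ik)]\,d$. By (13),
\[
|d(0)|\le e^{-2\kappa}|r_+(1)|\exp\Bigl(\frac3K\int_0^1|V|\Bigr)\le2N
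\]
for large $K$. If $N\le\frac18$, then $|r_\pm(0)|$ and $|r_\pm^\circ(0)|$ are
at most $\frac12$, and (8) gives (16).
\end{proof}

\begin{st}{Lemma 1b}
For $\lambda<0$ one has
$\int_{\lambda-1}^\lambda\xi(0,u)\,du\le Ce^{-\sqrt{|\lambda|}/4}$. Moreover,
\[
T_\delta(0,K)-S_\delta(0,K)=A[D]+o(1)=A[F-\Phi]+o(1).\tag{17}
\]
\end{st}

\begin{proof}
Let $\re z\le0$, so that $\kappa\ge K/\sqrt2$. Let $\varphi$ solve
$-\varphi''+V\varphi=z\varphi$ with $\varphi(0)=0$, $\varphi'(0)=1$. Both
$m_+(0)$ and $m_+^\circ(0)$ lie in the Weyl disc of the interval $[0,1]$, whose
diameter is $(\im z\int_0^1|\varphi|^2)^{-1}$. The standard estimate
$\varphi(t)=k^{-1}\sin kt+O(K^{-2}e^{\kappa t})$, used on $[\frac12,1]$, gives
$\int_0^1|\varphi|^2\ge cK^{-2}e^\kappa$ for large $K$. The same applies to
$m_-$. Now $e^{-D}=(m_++m_-)/(m_+^\circ+m_-^\circ)$, where the denominator is
$2ik(1+o(1))$ by (15), and $|\im D|<\pi$. Hence for large $K$,
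\[
|D(z)|\le e^{-K/4}\qquad\text{if }\re z\le0\text{ and }\im z\ge e^{-K/4}.
\tag{18}
\]

Let $\lambda$ be large and negative, $\tau=e^{-\sqrt{|\lambda|}/4}$, and
$u\in[\lambda-1,\lambda]$. The function $\arg G$ is the Poisson integral of
$\pi\xi$, and likewise for $G^\circ$. Also $\xi^\circ$ vanishes near $-\infty$,
since $H^\circ$ is bounded below. So
\[
\frac1{2\tau}\int_{u-\tau}^{u+\tau}\xi\le\arg G(u+i\tau)
\le\arg G^\circ(u+i\tau)+|D(u+i\tau)|\le C\tau.
\]
Covering $[\lambda-1,\lambda]$ by $O(1/\tau)$ such intervals proves the first
assertion. In particular, the part of (4) with $\lambda<-K^2$ is $o(1)$.

The function $\Phi$ is real on $(-\infty,0)$, and
$\im\Phi=-(2k)^{-1}\int_{-1}^1V(y)\cos(2ky)\,dy$ for $k>0$. Therefore
\[
T_\delta-S_\delta=-\frac2\pi\im\int_{-K^2}^{K^2}
\Bigl(1-\frac\lambda{K^2}\Bigr)^\delta(F-\Phi)(\lambda+i0)\,d\lambda+o(1).
\]
By Cauchy's theorem, this integral is minus the integral over the upper
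semicircle from $K^2$ to $-K^2$. The deformation is legitimate: by (9),
$F(\cdot+i\varepsilon)$ converges in $L^2_\loc$ and $F$ grows at most
logarithmically near $\R$, while $\Phi=O(|z|^{-1/2})$.

By (15) and dominated convergence, the integral of $|F^\circ-\Phi|$ over the
semicircle is at most $C\int_0^\pi J_0(K\sin(\theta/2))\,d\theta=o(1)$. It
remains to discard the integral of $|D|$ over the left half of the semicircle.
Where $\im z\ge e^{-K/4}$ we have (18). On the remaining short arc, (9) and
(18) give $|D|\le C(1+\log(e^{-K/4}/\im z))$. The total is $O(K^2e^{-K/4})$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Condition (7) is translation invariant, so let $x=0$. Fix $M\ge1$ and put
$\ell=ML$. Constants $C$ in this proof do not depend on $M$. Define
\[
W(y)=2K\int_{1/(2K)}^{1/K}V(y+t)\,dt,\qquad
\sigma(y)=\frac{|V(y)-W(y)|}{K}+\frac{|W'(y)|}{K^2}.
\]
Since $W'(y)=2K[V(y+1/K)-V(y+1/(2K))]$, condition (7) gives
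\[
\int_{-\ell}^\ell\frac{\sigma(y)\,dy}{(1+|y|)^{1+\delta}}
=o(K^{\delta-1})=o(L^{-1-\delta}).\tag{19}
\]
Hence $\int_{-\ell}^\ell\sigma=o(1)$. As $W(\pm1)=o(K)$, it follows that
$|W|\le K^2/2$ on $[-\ell,\ell]$ for large $K$.

For $k\in\Sigma$ and $|y|\le\ell$, let $q(y)=(k^2-W(y))^{1/2}$. Then
$K^2/2\le|q|^2\le3K^2/2$ and $0<\arg q\le\pi/3$, and
$\im q=\kappa\re k/\re q\ge\kappa/2$. Put $\tilde r=(iq-m_+)/(iq+m_+)$. As in
(13) and (11), $|1+\tilde r|\le4$ and
\[
\tilde r'=-2iq\tilde r-\frac{V-W}{2iq}(1+\tilde r)^2
-\frac{W'}{4q^2}(1-\tilde r^2).
\]
The last two terms are bounded by $C\sigma$. Multiplying by
$\exp(2i\int_1^yq)$ and integrating, we get
\[
|\tilde r(1)|\le5e^{-\kappa(\ell-1)}
+C\int_1^\ell e^{-\kappa(y-1)}\sigma(y)\,dy.
\]
Furthermore $r_+-\tilde r=i(k-q)(1-r_+)/(iq+m_+)$, which at $y=1$ is
$O(|W(1)|/K^2)=o(1/K)$. Treating $r_-$ in the same way, we obtain, uniformly on
$\Gamma_K$,
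\[
N\le5e^{-\kappa\ell}+C\int_{1\le|y|\le\ell}e^{-\kappa|y|}\sigma(y)\,dy
+o(1/K)\,e^{-\kappa}.\tag{20}
\]

For $\kappa\ge4/\ell$ and large $K$ the right side is less than $\frac18$, so
(16) applies. For $\kappa<4/\ell$, (10) for $F$ and $F^\circ$ then gives
$|D|\le C(1+\log(4/(\kappa\ell)))$. Integrating these bounds and using (19),
\[
\|D\|\le CK^{1-\delta}\Bigl(\ell^{-1-\delta}
+\int_{1\le|y|\le\ell}\frac{\sigma(y)\,dy}{|y|^{1+\delta}}+o(1/K)\Bigr)
=CM^{-1-\delta}+o(1).
\]
Since $M$ is arbitrary, (17) completes the proof.
\end{proof}

This proves Theorem 1 except for optimality. For that we need to know what
convergence at a single point implies.

\begin{st}{Lemma 3a}
Let $0\le\delta<1$, and suppose $T_\delta(x,K)$ converges at some $x$. Then
$F(x,z)=o(s^{-1-\delta})$, uniformly for $0<\kappa\le1$.
\end{st}

\begin{proof}
Let $v$ be the limit. Then
\[
\int_{-\infty}^u(u-\lambda)^\delta\eta(x,\lambda)\,d\lambda
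=v\,|u|^\delta\chi_{(0,\infty)}(u)+e(u),
\]
where $e$ is locally bounded and $e(u)=o(|u|^\delta)$ as $u\to\pm\infty$. (At
$-\infty$ use Lemma 1b.) Insert the beta integral
\[
(\lambda-z)^{-2}=(1+\delta)(2+\delta)
\int_\lambda^\infty(u-\lambda)^\delta(u-z)^{-3-\delta}\,du
\]
in (9). Fubini's theorem gives
\[
F'(z)=-\frac v{2z^2}-\frac{(1+\delta)(2+\delta)}2
\int_\R\frac{e(u)\,du}{(u-z)^{3+\delta}}.
\]
Let $\varepsilon>0$ and $z=\lambda+i\tau$ with $\lambda$ large. Outside a
bounded set,
$|e(u)|\le\varepsilon|u|^\delta\le\varepsilon(\lambda^\delta+|u-z|^\delta)$.
Hence
\[
|F'(z)|\le C\varepsilon(\lambda^\delta\tau^{-2-\delta}+\tau^{-2})
+C_\varepsilon|z|^{-2}\qquad(\tau>0).
\]
By (12), (13), and (8), $F(\lambda+i\tau)\to0$ as $\tau\to\infty$. Integration
in $\tau$ gives
\[
|F(z)|\le C\varepsilon(\lambda^\delta\tau^{-1-\delta}+\tau^{-1})
+C_\varepsilon/\lambda.
\]
For $\kappa\le1$ we have $\lambda\sim K^2$ and $\tau\sim2K\kappa$, so
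$\tau^{-1}\le\lambda^\delta\tau^{-1-\delta}\le Cs^{-1-\delta}$. Also
$s^{-1-\delta}\ge1/K$, so the last term is $o(s^{-1-\delta})$.
\end{proof}

\begin{st}{Theorem 3}
Let $0\le\delta<1$. If $T_\delta(x,K)$ converges for even one $x$, then
\[
\dist(\lambda,\spec(H))=o(\lambda^{\delta/(1+\delta)})
\quad\text{as }\lambda\to+\infty.\tag{21}
\]
In particular, if $V(y)\ge c|y|^{2\gamma}-C$ with $c>0$, then $T_\delta(x,K)$
diverges for every $x$.
\end{st}

\begin{proof}
Put $h=\lambda^{\delta/(1+\delta)}$. For fixed $a>0$, the point $z=\lambda+iah$
has $s\to a/2$ and $\kappa\to0$. By Lemma 3a,
$2\sqrt\lambda\,\im G(x,x;\lambda+iah)\to1$. On the other hand, $\im G$ is the
Poisson integral of a positive measure carried by $\spec(H)$. If
$\dist(\lambda,\spec(H))\ge ah$, comparison of the Poisson kernels gives
\[
\im G(x,x;\lambda+iah/4)\le\tfrac12\im G(x,x;\lambda+iah).
\]
This is impossible for large $\lambda$, which proves (21).

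If $V\ge c|y|^{2\gamma}-C$, the spectrum is discrete. By the min--max principle
and Weyl's law, there are $O(\lambda^{(1+\beta)/2})=O(\lambda^{1/(1+\delta)})$
eigenvalues below $2\lambda$. So $[\lambda,2\lambda]$ contains a gap of length
at least $c'h$, and (21) fails.
\end{proof}

As $\cosh y$ dominates every power of $|y|$, the proof of Theorem 1 is now
complete.

\begin{examples}
1. Let $\delta<1$. The potentials obeying (7) form a vector space. It contains
$V$ in each of the following cases:
\begin{itemize}
\item[(a)] $\delta>0$ and $\int_{-R}^R|V|=o(R^\gamma)$, for instance
$V(y)=o(|y|^{2\delta/(1-\delta)})$;
\item[(b)] the variation of $V$ on $[-R,R]$ is $o(R^{2\gamma})$;
\item[(c)] $\delta=0$ and $V(y)/(1+|y|)$ is integrable, for instance
$V\in L^p(\R)$ with $1\le p<\infty$;
\item[(d)] $\delta=0$ and $\sup_y|V(y+t)-V(y)|=o(1/|\log t|)$ as
$t\downarrow0$.
\end{itemize}
Indeed, summation over dyadic intervals bounds the integral in (7) by
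$o(t^{-\beta(\gamma-1-\delta)})$ in case (a) and by
$t\cdot o(t^{-\beta(2\gamma-1-\delta)})$ in case (b). Both bounds are
$o(t^{-\delta})$. Case (c) is continuity of translation in a weighted $L^1$
space, and (d) is immediate. By (b), the trace formula for the Stark potential
$V(x)=x$ converges everywhere without regularization.

2. Let $V(x)=|x|^p+\mathrm{const}$ with $p>0$, and let $0\le\delta\le1$. By
Theorems 1--3 and (b), $T_\delta(x,K)\to V(x)$ for every $x$ if
\[
\delta>\frac{p-2}{p+2},
\]
and otherwise $T_\delta(x,K)$ diverges for every $x$. In the case of equality,
$p=2\gamma$, the quantity in (7) is bounded. So the harmonic oscillator of
\cite{GHSZ} is the first power that needs regularization, and any $\delta>0$
suffices for it.

3. Let $V$ be continuous and tend to $+\infty$ at $\pm\infty$. Let
$E_0<E_1<\cdots$ be the eigenvalues of $H$ and $\mu_j(x)\in[E_{j-1},E_j]$ the
Dirichlet eigenvalues. Then $\xi=1$ on $(E_{j-1},\mu_j)$ and $\xi=0$ on
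$(\mu_j,E_j)$, so (6) expresses $V$ as a limit of finite sums:
\[
V(x)=E_0+\lim_{\Lambda\to\infty}\frac1{2\Lambda}\sum_{j\ge1}
\bigl[2(\Lambda-\mu_j(x))_+^2-(\Lambda-E_{j-1})_+^2-(\Lambda-E_j)_+^2\bigr].
\]
\end{examples}

Regularity is a statement about every point, so it might seem much stronger
than the validity of the trace formula on some set. The following zero--one law
shows that it is not.

\begin{st}{Theorem 4}
Let $0\le\delta<1$. If $H$ is not $\delta$-regular, then $T_\delta(x,K)$
diverges for a.e.\ $x$. In particular, for $\delta>0$ the means $T_\delta$
either converge to $V(x)$ at every Lebesgue point or diverge almost everywhere.
\end{st}

\begin{proof}
We use the Cantor--Lebesgue argument (cf.\ \cite{Z}) in the following form.
\begin{itemize}
\item[(CL)] If $K_n\to\infty$ and $\im(c_ne^{2iK_nx})$ converges on a set that
is not null, then $c_n\to0$.
\end{itemize}
Otherwise $|c_n|$ has a limit in $(0,\infty]$ along a subsequence. Then
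$\sin(2K_nx+\arg c_n)$ converges on a bounded Borel set $B$ with $|B|>0$. By
the Riemann--Lebesgue lemma its limit is $0$ a.e.\ on $B$, while the integral
of its square over $B$ tends to $|B|/2$. This contradiction proves (CL).

Suppose that $T_\delta(x,K)$ converges for $x$ in a set $X$ that is not null.
We show in three steps that $H$ is $\delta$-regular.

\emph{Step 1.} Let $r_*=\max(|r_+(0)|,|r_-(0)|)$ and $0<\kappa\le1$. By (12)
and (13), $r_\pm(y)=O(r_*+1/K)$ on bounded $y$-intervals. Insert this in (12)
and use the Riemann--Lebesgue lemma. For each fixed $x$ we get, uniformly in
$\kappa$,
\[
r_\pm(x)=e^{\mp2ikx}r_\pm(0)+O(r_*/K)+o(1/K).\tag{22}
\]
We claim that
\[
r_*=o(s^{-1-\delta})\quad\text{uniformly for }0<\kappa\le1.\tag{23}
\]
If not, there is a sequence $k\to\infty$ with $\kappa\le1$ along which
$r_*\ge\varepsilon s^{-1-\delta}\ge\varepsilon/K$. Along it the errors in (22)
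are $o(r_*)$, and $F(x,z)=o(r_*)$ for $x\in X$ by Lemma 3a. By (8),
\[
r_++r_-+2r_+r_-=(e^F-1)(1-r_+r_-).
\]
Hence the functions
\[
f_k(x)=r_*^{-1}\bigl[e^{-2ikx}r_+(0)+e^{2ikx}r_-(0)+2r_+(0)r_-(0)\bigr]
\]
tend to $0$ on $X$, and so on a bounded Borel set $B$ with $|B|>0$. They are
uniformly bounded on $B$. Therefore
\[
|B|\,r_\pm(0)/r_*+o(1)=\int_Bf_k(x)e^{\pm2ikx}\,dx\to0
\]
for both signs, contrary to the definition of $r_*$. This proves (23). By (22),
the same bound holds for $r_\pm(y)$ at each fixed $y$.

\emph{Step 2.} Fix any $x\in\R$, and let $D$ and $N$ be the quantities of Lemma
1a centered at $x$. We split $\Gamma_K$ into three parts.

On the part $s\le1$, $D\to0$ for each fixed $s$ by Step 1 and (15). Also
$|D|\le C(1+|\log s|)$ by (10). So this part contributes $o(1)$ to $\|D\|$.

For the part $\kappa\ge1$, consider $k^{1-\delta}r_\pm(x\pm1)$ on
$\Sigma\cap\{\kappa\ge1\}$, a sector of opening $\pi/4$. These functions are
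analytic and $O(K)$. They tend to $0$ along the side $\kappa=1$ by Step 1. They
also tend to $0$ along the side $\arg k=\pi/4$, where (12) and (13) give
\[
|r_+(y)|\le4e^{-2\kappa}+\frac CK\int_0^1e^{-2\kappa t}|V(y+t)|\,dt=o(1/K).
\]
By the Phragm\'en--Lindel\"of theorem they tend to $0$ uniformly in the sector.
Thus $N=e^{-2\kappa}o(K^{\delta-1})$, and by (16) this part contributes $o(1)$
to $\|D\|$.

On the remaining part $1\le s\le L$ we have $|k-K|\le2\kappa$ and
$1/K\le\kappa\le1$. There $F^\circ=o(1/K)$, by (15) and the Riemann--Lebesgue
lemma. So (8) and (22) give
\[
D=e^{-2iKx}r_+(0)+e^{2iKx}r_-(0)+O(\kappa r_*+r_*^2)+o(1/K).
\]
By (23), the contribution of the error terms to $\|D\|$ is
\[
o(1)\int_1^Ls^\delta\Bigl(\frac{s^{-\delta}}L+s^{-2-2\delta}+\frac1K\Bigr)ds
=o(1).
\]
In the main terms, the factors $e^{\mp2iKx}$ are constant on $\Gamma_K$. Hence
by (17) there is a function $c(K)$, independent of $x$, such that
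\[
T_\delta(x,K)-S_\delta(x,K)=\im\bigl(c(K)e^{2iKx}\bigr)+o(1)
\quad\text{for every }x.\tag{24}
\]

\emph{Step 3.} Since $S_\delta\to V$ locally in measure, every sequence
$K_n\to\infty$ has a subsequence along which $S_\delta\to V$ a.e. Along it,
$\im(c(K_n)e^{2iK_nx})$ converges a.e.\ on $X$, so $c(K_n)\to0$ by (CL). Thus
$c(K)\to0$, and (24) shows that $H$ is $\delta$-regular.
\end{proof}

We turn to potentials of the critical size $\int_{-R}^R|V|=O(R^\gamma)$, where
$0\le\delta<1$. For $\delta=0$ these include all bounded potentials. Size alone
no longer decides convergence. What matters is the nonresonance condition
\[
\lim_{K\to\infty}\frac1K\int_0^{uK^\beta}e^{2iKy}V(y)\,dy=0
\quad\text{for every }u\in\R.\tag{25}
\]
To see why, take $K$ real, $L=K^\beta$, and $k=K+w/L$ with $w\in\C_+$. (Now
$|k|$ is only asymptotic to $K$.) Put
\[
v_K(u)=\frac LKV(Lu),\qquad a_K(u)=e^{2iKLu}v_K(u),\qquad
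\rho(u)=e^{2iKLu}r_+(Lu).
\]
Then (25) says that $\int_0^ua_K\to0$. For large $K$ we have $|\rho|\le4$ by
(13), and (11) becomes
\[
\rho'=-2iw\rho+\frac{iK}{2k}\bigl(a_K+2v_K\rho+\overline{a_K}\,\rho^2\bigr).
\tag{26}
\]
We also write
\[
P_Kf(x)=\frac1\pi\int_{-K}^K\frac{\sin2Kt}t\,f(x+t)\,dt.
\]

\begin{st}{Lemma 5a}
Suppose that $\int_{-R}^R|V|=O(R^\gamma)$ and that \textup{(25)} holds locally
uniformly in $u$. If $\delta>0$, then $H$ is $\delta$-regular. If $\delta=0$,
then $T_0(x,K)-P_KV(x)\to0$ for every $x$.
\end{st}

\begin{proof}
The hypotheses are translation invariant, so let $x=0$. Put
$Q(u)=\exp(2iwu-i(K/k)\int_0^uv_K)$. By (26),
\[
(Q\rho)'=\frac{iK}{2k}\,Q\,(a_K+\overline{a_K}\,\rho^2).
\]
For fixed $M$, $\int_0^M|v_K|$ stays bounded, because $L^\gamma=K$. So $Q$ and
$Q\rho^2$ are uniformly bounded and of uniformly bounded variation on $[0,M]$.
Integration by parts and (25) give $|\rho(0)|\le4e^{-2M\im w}+o(1)$. As $M$ is
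arbitrary, $r_\pm(0)\to0$, locally uniformly in $w\in\C_+$. The point of
$\Gamma_K$ with a fixed parameter $s$ has $w\to is$. Hence $F\to0$ for each
fixed $s$. By (10), (15), and dominated convergence,
\[
\int_0^Ms^\delta(|D|+|F-\Phi|)\,ds\to0\quad\text{for every }M.\tag{27}
\]
Letting $y_1\to\infty$ in (12), we also have on $\Gamma_K$
\[
|r_+(y)|\le\frac CK\int_y^\infty e^{-2\kappa(t-y)}|V(t)|\,dt.\tag{28}
\]

Let $\delta>0$. By (28), $N\le CK^{-1}\kappa^{-\gamma}=Cs^{-\gamma}$. So (16)
gives $|D|\le Cs^{-\gamma}$ for large $s$. Since $\gamma>1+\delta$, this and
(27) imply $\|D\|\to0$, and (17) applies.

Let $\delta=0$, so that $s=\kappa K$. Put
\[
\Psi=\frac1{2ik}\int_{1\le|y|\le K}e^{2ik|y|}V(y)\,dy,\qquad
J=\int_\R e^{-\kappa|y|}|V(y)|\,dy\le J_0+\frac C\kappa.
\]
Apply Cauchy's theorem to $\Psi$ as in Lemma 1b, with the cutoff $K$ held
fixed. Since $\Psi$ is exponentially small on the left half of the semicircle,
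$A[\Psi]=P_KV(0)-S_0(0,K)+o(1)$. By (17) it is enough to show that
$\|F-\Phi-\Psi\|\to0$.

For $s\le M$, $\Psi\to0$ uniformly, by (25) and integration by parts. With
(27), this disposes of the range $s\le M$. For $s\ge M$, with $M$ and $K$
large, (28) gives $|r_\pm(0)|\le CJ/K\le\frac12$. Inserting (28) in (12), as in
the proof of (15), we get
\[
|F-\Phi-\Psi|\le\frac{CJ^2}{K^2}+\frac1K\int_{|y|>K}e^{-2\kappa|y|}|V|\,dy
\le\frac{CJ_0^2}{K^2}+\frac C{s^2}+\frac{Ce^{-s}}s.
\]
Here $\|K^{-2}J_0^2\|\le K^{-1}\int_0^KJ_0^2\,d\kappa\to0$, since
$J_0(\kappa)\to0$ as $\kappa\to\infty$. Thus
$\limsup\|F-\Phi-\Psi\|\le C/M$, and $M$ is arbitrary.
\end{proof}

The converse uses Liouville's theorem, in the spirit of Bennewitz's proof
\cite{B} of the Borg--Marchenko theorem.

\begin{st}{Lemma 5b}
Suppose that $|V(y)|\le C(1+|y|)^{\gamma-1}$, and that $r_\pm(0)\to0$ at
$k=K+w/L$ for every $w\in\C_+$. Then \textup{(25)} holds.
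\end{st}

\begin{proof}
By reflection it suffices to consider $u\ge0$. For $K\ge1$ we have
$|a_K(u)|=|v_K(u)|\le C(1+u)^{\gamma-1}$. Let $a$ and $v$ be local weak-$*$
limits of $a_K$ and $v_K$ along some sequence; $v$ is real. We must show that
$a=0$. Consider the initial value problem
\[
\rho'=-2iw\rho+\tfrac i2(a+2v\rho+\bar a\rho^2),\qquad\rho(0)=0.\tag{29}
\]
If $\im w>0$, the solutions of (26) are locally equi-Lipschitz. A subsequence
converges locally uniformly to a solution of (29) on $[0,\infty)$ with
$|\rho|\le4$. If $\im w\le0$, the solution of (29) satisfies
\[
(1-|\rho|^2)'=-4\im w\,|\rho|^2+\im(a\bar\rho)(1-|\rho|^2)
\ge\im(a\bar\rho)(1-|\rho|^2).
\]
So it stays in the unit disc and again exists on $[0,\infty)$. Hence for each
$u$ the solution $\rho(u)$ is a bounded entire function of $w$, and is
therefore independent of $w$. Comparing (29) for two values of $w$ gives
$\rho=0$, and then $a=0$.
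\end{proof}

Combining the two lemmas with Theorem 4, we obtain

\begin{st}{Theorem 5}
Let $0\le\delta<1$ and $|V(y)|\le C(1+|y|)^{2\delta/(1-\delta)}$. The following
are equivalent:
\begin{itemize}
\item[(i)] $H$ is $\delta$-regular;
\item[(ii)] $T_\delta(x,K)\to V(x)$ for a.e.\ $x$;
\item[(iii)] \textup{(25)} holds and, if $\delta=0$, also
\[
b(K):=\int_{1\le|y|\le K}e^{2iKy}\,\frac{V(y)}y\,dy\to0.\tag{30}
\]
\end{itemize}
If they fail, $T_\delta(x,K)$ diverges for a.e.\ $x$.
\end{st}

\begin{proof}
Since $V$ is locally bounded, $S_\delta\to V$ a.e. So (i) implies (ii). The
converse and the last sentence follow from Theorem 4. Note that
$2\delta/(1-\delta)=\gamma-1$. If (ii) holds, so does (23), and Lemma 5b gives
(25).

It remains to show that (i) and (iii) are equivalent when (25) holds. In that
case (25) holds locally uniformly, because the $a_K$ are locally uniformly
bounded. If $\delta>0$, Lemma 5a gives (i). If $\delta=0$, it gives
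\begin{align*}
T_0(x,K)-S_0(x,K)
&=\frac1\pi\int_{1\le|y-x|\le K}\frac{\sin2K(y-x)}{y-x}\,V(y)\,dy+o(1)\\
&=\frac1\pi\im\bigl(e^{-2iKx}b(K)\bigr)+o(1).
\end{align*}
In the second step, moving the outer endpoints costs $O(1/K)$, and the
Riemann--Lebesgue lemma applies to the integrable function
\[
V(y)\bigl[\chi_{\{|y-x|\ge1\}}(y-x)^{-1}-\chi_{\{|y|\ge1\}}y^{-1}\bigr].
\]
By (CL), (i) is now equivalent to (30).
\end{proof}

\begin{remark}
For $\delta<1$ and potentials that exceed the bound in Theorem 5, Theorems 2--4
still apply. We do not have a condition on such $V$ that is both necessary and
sufficient.
\end{remark}

\begin{examples}
1. Let $L_n=3^n$ and $K_n=L_n^\gamma$. Put $V(y)=y^{\gamma-1}\cos(2K_ny)$ on
$[L_n,2L_n]$ for $n\ge1$, and $V=0$ elsewhere. Then
\[
\frac1{K_n}\int_{L_n}^{2L_n}e^{2iK_ny}V(y)\,dy\to\frac{2^\gamma-1}{2\gamma}\ne0.
\]
So (25) fails and $T_\delta$ diverges a.e. Thus $o$ cannot be replaced by $O$
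in case (a) above.

2. Let $K_n=\exp((n!)^2)$. Take smooth functions $0\le\chi_n\le1$ supported in
$[K_{n-1},K_n]$ and equal to $1$ on $[2K_{n-1},K_n/2]$, and put
$V(y)=\sum_{n\ge2}n^{-1}\chi_n(y)\cos(2K_ny)$. Then
\[
\re b(K_n)=\frac{\log K_n}{2n}+O(\log K_{n-1})\to\infty.
\]
So the unregularized trace formula can diverge a.e.\ for a smooth potential
that tends to zero at infinity.
\end{examples}

Our last result is that stationary potentials need no regularization, whatever
their spectral type.

\begin{st}{Theorem 6}
Let $V$ be a jointly measurable, stationary, ergodic process with
$\Ex|V(0)|^p<\infty$ for some $p\in(1,\infty)$. For each $x$, almost surely
\[
V(x)=\lim_{\Lambda\to\infty}\int_{-\infty}^\Lambda
\bigl(\chi_{(0,\infty)}(\lambda)-2\xi(x,\lambda)\bigr)\,d\lambda.\tag{31}
\]
Almost surely, \textup{(31)} holds for a.e.\ $x$ and $H$ is $0$-regular.
\end{st}

\begin{proof}
Let $V_j$ be the convolution of $V$ with a smooth, compactly supported
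approximate identity, and put $Z_j=V-V_j$. By stationarity and dominated
convergence, $\Ex|Z_j(0)|^p=\Ex\int_0^1|Z_j|^p\to0$. By Birkhoff's theorem,
almost surely the averages of $|V|$, $|V_j|$, $|V_j'|$, and $|Z_j|$ over
$[-R,R]$ converge to their finite expectations, for all $j$.

For such a sample, integration by parts gives
$\int_0^{uK}e^{2iKy}V_j\,dy=O(1)$, uniformly for $|u|\le M$. Hence
\[
\limsup_{K\to\infty}\ \sup_{|u|\le M}\frac1K
\Bigl|\int_0^{uK}e^{2iKy}V\,dy\Bigr|\le2M\,\Ex|Z_j(0)|.
\]
Letting $j\to\infty$, we see that Lemma 5a applies. So almost surely
$T_0(x,K)-P_KV(x)\to0$ for all $x$. Another integration by parts shows that the
range $1\le|t|\le K$ contributes $O(K^{-1}\log K)$ to $P_KV_j(0)$. Thus
$P_KV_j(0)\to V_j(0)$, and
\[
\limsup_{K\to\infty}|P_KV(0)-V(0)|\le\sup_{K\ge1}|P_KZ_j(0)|+|Z_j(0)|.\tag{32}
\]

The Carleson--Hunt theorem \cite{Gr} states that
\[
\mathcal Cf(x)=\sup_{K>0}\Bigl|\int_\R\frac{\sin2Kt}t\,f(x+t)\,dt\Bigr|
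\]
is bounded on $L^p(\R)$. Now $e^{-|t|/K}\sin2Kt$ is the average of
$\sin2(K+u)t$ against a Cauchy distribution in $u$, and
\[
|t|^{-1}\bigl|e^{-|t|/K}-\chi_{[-K,K]}(t)\bigr|\le 3K^{-1}e^{-|t|/K}.
\]
So $\sup_K|P_Kf|$ is dominated by $\mathcal Cf$ plus a multiple of the
Hardy--Littlewood maximal function, and is bounded on $L^p(\R)$. We transfer
this bound by Calder\'on's method \cite{Ca}; see \cite{LT} for other ergodic
versions of Carleson's theorem. For every $n\ge1$,
\begin{align*}
\Ex\sup_{1\le K\le n}|P_KZ_j(0)|^p
&=\frac1n\,\Ex\int_0^n\sup_{1\le K\le n}|P_KZ_j(x)|^p\,dx\\
&\le\frac Cn\,\Ex\int_{-n}^{2n}|Z_j|^p=3C\,\Ex|Z_j(0)|^p.
\end{align*}
Hence the right side of (32) tends to $0$ in $L^p$ as $j\to\infty$. So
$P_KV(0)\to V(0)$ almost surely, and by stationarity the same holds at each
$x$. This proves (31). The last assertion follows from Fubini's theorem and
Theorem 4.
\end{proof}

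\begin{example}
Theorem 6 covers continuum Anderson models with pure point spectrum. For these
$|1-2\xi|=1$ a.e., so (31) converges but not absolutely. Applied to a random
translate of a periodic $V\in L^p_\loc$ with $p>1$, it gives the classical
formula
\[
V(x)=E_0+\sum_{n\ge1}\bigl(E_{2n-1}+E_{2n}-2\mu_n(x)\bigr)
\quad\text{for a.e. }x,
\]
where the $E_n$ are the band edges and the $\mu_n(x)$ the Dirichlet
eigenvalues. Finally, (31) can fail when $p=1$. For Kolmogorov's periodic
function $S_0$ diverges a.e. By Theorem 4 so does $T_0$, whether or not $H$ is
$0$-regular.
\end{example}

\end{document}
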